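# Deterministic Grover's algorithm beyond the dephasing time in a silicon donor processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three phosphorus nuclear spins in silicon have run Grover's search with an average success probability of 89.4%. That circuit cannot exceed 94.53% even without noise. For a search over $N=2^n$ items it also needs the oracle and diffusion phases to agree to within $O(N^{-1/2})$. Here we remove both limits by building the oracle and the diffusion from one repeated pulse block, without adding a pulse. Without noise, the search succeeds with certainty. We prove that an arbitrary static coherent error of Pauli norm $\varepsilon$ per block gives a failure probability of at most $(23\varepsilon)^2$, for every $n\ge3$ and every marked state. In a model donor register, dephasing times polynomial in $n$ therefore suffice for a search of exponential duration. Conversely, no algorithm keeps the quadratic speedup when the oracle has a static phase error that is independent of the other gates. For the published four-qubit device parameters, a leading-order calculation predicts 99.5% success before preparation and readout errors. All results are analytical.

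---

Nuclear spins that share a donor electron in silicon have a native multi-qubit phase gate: a $2\pi$ electron spin resonance (ESR) pulse on one hyperfine line [1,2]. Thorvaldson *et al.* [3] combined this gate with nuclear magnetic resonance (NMR) pulses to run Grover's algorithm [4] on eight items. Donor processors have since reached 11 qubits [5], but a September 2026 survey still lists their 89.4% as the best average success probability at this size [6] (Supplementary section VI). Their error analysis identifies quasistatic dephasing as a main limitation.

Static errors are especially harmful to Grover's algorithm, because the oracle and the diffusion must apply matching phases [7]. Studies of phase errors [8], static couplings [9] and systematic gate noise [10] all find that the tolerable error falls exponentially with $n$. Exact variants [11–14] remove the noise-free failure probability but still need matched phases. Robust variants [15,16] assume that the faulty operations can be inverted exactly, whereas reversing a pulse does not reverse an unknown detuning. Dynamical decoupling [17] reduces the errors, but any remaining mismatch obeys the same limit. Oracle distillation [18] handles local noise after each oracle call with $\tilde O(N^{1/2+\gamma})$ calls, where $\gamma$ depends on the noise rate.

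Here we show that a symmetry of the pulse sequence enforces phase matching to all orders in the noise. We enter the marked state only through NMR phases, so that the two halves of a Grover iteration become the same physical operation. The tolerable static error per block then rises from $O(N^{-1/2})$ to a constant, with no extra iterations, ancillas or inverse operations. We also prove that an unshared phase error defeats every search algorithm, and we calculate the error budget for the device of Ref. [3].

## I. Single- and multi-qubit operations

Consider $n\ge3$ nuclear spins coupled to one electron in the state $|{\downarrow}\rangle$. Write $|0\rangle=|{\Downarrow\cdots\Downarrow}\rangle$ and $\Pi=|0\rangle\langle0|$. We use three operations.

1. The Hadamard layer $W=H^{\otimes n}$ consists of a virtual $Z$ gate [19] and one NMR $\pi/2$ pulse per nucleus. We write $|s\rangle=W|0\rangle$.
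2. The phase gate $C(z)=I+(z-1)\Pi$ is an ESR pulse of area $2\pi$ on the line of $|0\rangle$. A resonant pulse gives $z=-1$. A phase jump at its midpoint gives any other $z$ on the unit circle.
3. The gate $Z^m=\prod_jZ_j^{m_j}$, for $m\in\{0,1\}^n$, is virtual. It shifts the phases of later NMR pulses, so it takes no time and is exact.

We encode the items in the orthonormal states $|s_m\rangle=Z^m|s\rangle=W|m\rangle$. Their uniform superposition is the initial state $|0\rangle$, so the diffusion operator is $C(z)$ itself. The oracle is

$$Z^m\,W\,C(z)\,W\,Z^m=I+(z-1)|s_m\rangle\langle s_m| ,\tag{1}$$

and nothing outside it depends on $m$. A final layer $W$ maps $|s_m\rangle$ to $|m\rangle$ for readout.

It is standard to build an oracle by conjugating a fixed phase gate with local gates [6]. In Eq. (1) the conjugation is virtual, and it commutes with the diffusion.

Let $U_k$ be the $k$th Hadamard layer as actually performed, including any diagonal error of the ESR pulse that follows it. Let $z_k$ be the phase that this pulse actually applies. Adjacent factors $Z^m$ cancel, so the output after $r$ iterations is

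$$U_{2r+1}\,Z^m\,B_{2r}\cdots B_1|0\rangle,\qquad B_k=C(z_k)\,U_k .\tag{2}$$

Odd blocks apply the oracle phase and even blocks apply the diffusion phase, using the same pulses.

## II. Grover's search algorithm

Set $a=N^{-1/2}=\sin\theta$ and $r=\lceil\pi/(4\theta)-1/2\rceil$. No algorithm reaches certainty with fewer standard oracle calls [20]. The nominal phases are $z_k=-1$ for the inner blocks $2\le k\le2r-1$. For the two end blocks they are

$$z_*=-e^{ip},\qquad \tan^2\frac p2=-\frac{\cos(2r+1)\theta}{\cos(2r-3)\theta},\qquad 0\le p<\frac\pi2 .\tag{3}$$

This variant of exact search by phase tuning [11,12] returns $m$ with certainty in the absence of noise (Supplementary section I).

We measure errors in the Pauli norm $\|\cdot\|_P$, the sum of the moduli of an operator's Pauli coefficients. Let $P_m$ be the probability of reading out the marked state.

**Theorem 1.** *Suppose that each $U_k=E_kW$ is unitary with $\|E_k-I\|_P\le\varepsilon$. Suppose that each $z_k$ differs from its nominal value by a phase of modulus at most $\eta\le1/2$. Define the drift of the inner blocks by*

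$$V=\sum_{k=2}^{2r-2}\big(|z_{k+1}-z_k|+2\|U_{k+1}-U_k\|\big).$$

*Then, for every $n\ge3$ and every $m$,*

$$\sqrt{1-P_m}\;\le\;23\,\varepsilon+\frac{4\eta}{\sqrt N}+0.4\,\eta^2+3V .\tag{4}$$

Static noise has $V=0$, so the error does not accumulate over the roughly $(\pi/2)\sqrt N$ blocks. The errors may be unknown, non-commuting and of any Pauli weight. In particular, a static error of order $1/n$ on every single-qubit gate is tolerable. At large $N$, the ESR phase error enters the failure probability only as $\eta^4$.

The proof is in Supplementary section II. Noise dresses the initial and marked states and shifts their quasienergies by far more than their coupling $a$. However, one block carries one dressed state into the other, so the two shifts are equal. This resembles spectral pairing in discrete time crystals [21]. The Pauli norm then ensures that the coupling changes by only $O(a\varepsilon)$.

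To apply Theorem 1 to donors, the ESR pulse must return the electron to $|{\downarrow}\rangle$. A pulse with Rabi frequency $2\kappa\,\mathrm{sech}(\kappa t)$ does so at every detuning [22,23]. We truncate it to a duration $\tau$ and call the block duration $t_b$. Let $\delta$ and $\nu_j$ be the static electron and nuclear detunings, and let $A_j>0$ be the hyperfine couplings.

**Corollary.** *In the model given in Methods, if $|\delta|\le\kappa/4$, then*

$$\sqrt{1-P_m}\le24\sum_j\left(\frac{|\nu_j|t_b}{\sqrt2}+\frac{3\kappa}{A_j}\right)+\frac{8|\delta|}{\kappa\sqrt N}+1.6\,\frac{\delta^2}{\kappa^2}+8r\,e^{-\kappa\tau/2}.\tag{5}$$

This bound includes off-resonant driving of all the other ESR lines, which need not be resolved from one another (Supplementary section III).

For example, take fixed NMR Rabi frequencies, sequential pulses and $A_j\ge jA_1$ with $A_1$ fixed. Any fixed success probability below one is then reached with $\kappa\propto1/\log n$ and $t_b=O(n\log n)$. The required dephasing times $T_2^*$ are $O(n^2\log n)$ for the nuclei and $O(\log n)$ for the electron. The search itself lasts of order $2^{n/2}t_b$.

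Our second theorem shows why the oracle must share its error with another gate.

**Theorem 2.** *Let an algorithm make $T$ calls, possibly controlled, to an oracle that multiplies the marked state by $e^{i\beta}$ times a known phase. Suppose that $\beta$ is the same in all calls and has probability density at most $h$ on the circle. If the other operations depend on neither $\beta$ nor $m$, then the success probability averaged over $\beta$ and uniform $m$ obeys*

$$\bar P\le\frac{\big(1+\sqrt{8\pi hT}\big)^2}{N}.\tag{6}$$

The proof is in Supplementary section IV. An independent Gaussian phase error of width $\sigma\le1$ has $h=O(1/\sigma)$, and so forces $T=\Omega(\sigma N)$.

The oracle of Ref. [3] is a pulse on line $m$. Its phase contains hyperfine fluctuations that a diffusion pulse on a fixed line does not see. Any part of them that is independent of the other gate errors must be $O(N^{-1/2})$ if $O(\sqrt N)$ calls are to suffice. Equation (5) requires only lower bounds on the $A_j$.

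## III. Four-qubit processor

For $n=3$, Eq. (3) gives $r=2$ and

$$(z_1,z_2,z_3,z_4)=\left(-\tfrac{3+4i}{5},\,-1,\,-1,\,-\tfrac{3+4i}{5}\right).$$

The circuit uses five $\pi/2$ pulses per nucleus and four ESR pulses, as in Ref. [3].

The constants in Theorem 1 are too conservative for that device. We therefore calculate the error directly, for sequential rectangular pulses with ESR Rabi frequency $\Omega$ and NMR pulse lengths $t_j$. To second order in the detunings (Supplementary section V),

$$1-P_m\le\left(\frac{63\pi^2}{800}+\frac25\right)\frac{\delta^2}{\Omega^2}+\frac9{100}\sum_j\alpha_j^2,\qquad\alpha_j=\nu_j\left[t_b+\left(\tfrac4\pi-1\right)t_j\right].\tag{7}$$

The published Rabi frequencies and dephasing times give an error of 0.53% for every marked state. The predicted success probability is thus 99.5%, or 97.9% with the published state preparation and measurement (SPAM) errors.

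The symmetry already matters at this size. If the oracle pulse is moved to line $m$, the coefficient $9/100$ becomes $3/4$ for each nucleus with $m_j=1$.

## IV. Conclusions

Building both halves of a Grover iteration from one pulse block gives a deterministic search whose error bound under static noise does not grow with the register. For donors, the required dephasing time is polynomial in the number of qubits.

We have not performed an experiment, and the three-qubit figures are leading-order predictions. Present donor registers contain only a few nuclei, so the large-$n$ statements concern the model. Theorem 1 applies to single-item oracles compiled as in Eq. (1), and not to oracles computed by general circuits. It does not protect against rapidly fluctuating noise. The three-qubit prediction can be tested on existing hardware by reprogramming pulse phases and frequencies.

## Methods

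**Model:** We set $\hbar=1$ and use the secular and rotating-wave approximations, as in Ref. [3]. NMR pulses are selective, and the nuclear detuning Hamiltonian $\sum_j\nu_jZ_j/2$ acts at all times. For nuclear configuration $x\in\{0,1\}^n$ the electron Hamiltonian is

$$H_x=\Delta_x|{\uparrow}\rangle\langle{\uparrow}|+\tfrac12\Omega(t)\sigma_x,\qquad\Delta_x=\delta+\Delta+\sum_jA_jx_j ,$$

where $\Delta$ is a chosen carrier offset. The ESR amplitude is taken as calibrated. Detunings are constant within a run. In averages they are independent, centred Gaussians of variance $2/(T_2^*)^2$.

**Norms:** We write $\|\cdot\|$ for the Euclidean or operator norm. We write $\|\psi\|_1$ for the sum of the moduli of the amplitudes of $\psi$ in the computational basis. The Pauli norm is submultiplicative, multiplicative on tensor products and invariant under conjugation by $W$. Each Pauli operator permutes basis states up to phases, so $\|M\|\le\|M\|_P$ and $\|M\psi\|_1\le\|M\|_P\|\psi\|_1$.

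---

# Supplementary Information

## I. Noise-free circuit

By the definition of $r$, we have $r\ge2$ and $(2r-1)\theta<\pi/2\le(2r+1)\theta$. Also

$$\cos(2r+1)\theta+\cos(2r-3)\theta=2\cos(2r-1)\theta\,\cos2\theta>0 .$$

The ratio defining $\tan^2(p/2)$ in Eq. (3) therefore lies in $[0,1)$.

The ideal inner block $B=C(-1)W$ acts as

$$B|s\rangle=-|0\rangle,\qquad B|0\rangle=|s\rangle-2a|0\rangle .\tag{S1}$$

We call the span of $|0\rangle$ and $|s\rangle$ the search plane. In it, write $e(t)=\cos t\,|s\rangle+\sin t\,|s^\perp\rangle$, with $|0\rangle=e(\pi/2-\theta)$. Then $Be(t)=e(t-\pi/2-\theta)$ and $WBW=B^{-1}$.

Let $\phi_k$ be the ideal state after $k$ blocks. Inserting $C(z_*)=e^{ip/2}[\cos\frac p2\,C(-1)-i\sin\frac p2\,I]$ at both ends gives

$$e^{-ip}\phi_{2r}=\cos^2\tfrac p2\,B^{2r}|0\rangle-\sin^2\tfrac p2\,B^{2-2r}|0\rangle-\tfrac i2\sin p\,\big(B^{2r-1}+B^{1-2r}\big)|s\rangle .$$

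The last term is parallel to $|s\rangle$, because a plane rotation plus its inverse is a scalar. The $|s^\perp\rangle$ component is therefore

$$(-1)^r\left[\cos^2\tfrac p2\,\cos(2r+1)\theta+\sin^2\tfrac p2\,\cos(2r-3)\theta\right]=0 .$$

Hence $\phi_{2r}=e^{i\gamma}|s\rangle$ for some real $\gamma$, and the output is $WZ^m|s\rangle=|m\rangle$ up to a phase.

Put $c=a(z_*-1)$, so that $|c|\le2a$. Applying the first block and undoing the last one gives

$$\phi_1=|s\rangle+c|0\rangle,\qquad\phi_{2r-1}=e^{i\gamma}\big(|0\rangle+c^*|s\rangle\big).\tag{S2}$$

## II. Proof of Theorem 1

We may assume $\varepsilon\le1/20$, since otherwise Eq. (4) is trivial. We use $a\le8^{-1/2}$ throughout. A unit vector $x|0\rangle+y|s\rangle$ has $|x|,|y|\le1/\cos\theta\le1.07$.

**Step 1: the dressed state.** Fix an inner block $C(z)U$ with $U=EW$. Put $K=U^2-I=E(WEW)-I$. Then

$$\|K\|\le2\varepsilon,\qquad\|K\|_P\le2\varepsilon+\varepsilon^2\le2.05\,\varepsilon .$$

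The unitary $F=C(z)U^2$ obeys $\|(F-z)|0\rangle\|\le2\varepsilon$. It therefore has an eigenvalue $v$ with $|v-z|\le2\varepsilon$. Since $|z-1|\ge2\cos\frac14>1.93$, we have $|v-1|\ge1.83$.

Let $\xi$ be a corresponding eigenvector, and let $Q=I-\Pi$. Because $QC(z)=Q$,

$$(v-1)Q\xi=QK\xi .\tag{S3}$$

If $\langle0|\xi\rangle$ vanished, this would give $1.83\le\|K\|$, which is false. We may therefore scale $\xi$ so that $\xi=|0\rangle+w$ with $w=Q\xi$. Equation (S3) gives $1.83\|w\|_1\le2.05\varepsilon(1+\|w\|_1)$, and hence

$$\|w\|\le\|w\|_1\le1.2\,\varepsilon,\qquad\|\xi\|\le1.002 .\tag{S4}$$

Write $v=-\omega^2$ with $|\arg\omega|\le\eta/2+\arcsin\varepsilon$. Then

$$|\omega-1|\le\eta/2+1.001\,\varepsilon,\qquad|\omega-1|^2\le\eta^2/4+0.56\,\varepsilon .\tag{S5}$$

**Step 2: the coupling.** Let $b=\langle0|U|\xi\rangle=\langle s|WEW|\xi\rangle$. Every amplitude of $|s\rangle$ equals $a$, so

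$$|b-a|\le a\,\big\|WEW\xi-|0\rangle\big\|_1\le a\,[\varepsilon(1+1.2\varepsilon)+1.2\varepsilon]\le2.26\,a\varepsilon .\tag{S6}$$

**Step 3: one block.** Define a linear map $J$ on the search plane by

$$J|0\rangle=\xi,\qquad J|s\rangle=\omega^{-1}U\xi .$$

The eigenvalue equation and Eq. (S1) give the exact relation

$$C(z)U\,J|s\rangle=-\omega\xi=\omega JB|s\rangle .$$

For the other vector, $C(z)U\xi=U\xi+(z-1)b|0\rangle$ and $\omega JB|0\rangle=U\xi-2a\omega\xi$. Their difference is

$$\rho=\big[(z-1)(b-a)+a(z-v)-a(\omega-1)^2\big]|0\rangle+2a\omega w .$$

By Eqs. (S4)–(S6), the bracket has modulus at most $a(7.08\varepsilon+\eta^2/4)$. The last term is orthogonal to $|0\rangle$ and has norm at most $2.4a\varepsilon$. Thus $\|\rho\|\le a(7.5\varepsilon+\eta^2/4)$. Every unit vector $\phi$ in the plane therefore obeys

$$\|C(z)UJ\phi-\omega JB\phi\|\le\tan\theta\,\big(7.5\,\varepsilon+\eta^2/4\big).\tag{S7}$$

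**Step 4: drift.** Let primes denote a second inner block. Put $f=|z-z'|+2\|U-U'\|$ and $d=\|w-w'\|$, and note that $\|K-K'\|\le2\|U-U'\|$.

We have $v=z(1+\langle0|K|\xi\rangle)$, where the bracket has modulus one. Hence

$$|v-v'|\le1.002f+0.1d .$$

Subtracting the two copies of Eq. (S3) gives

$$(v-1)(w-w')=QK(w-w')+Q(K-K')\xi'+(v'-v)w' ,$$

so $1.83d\le0.1d+1.002f+0.06|v-v'|$. These two inequalities give $d\le0.62f$ and $|v-v'|\le1.07f$.

Since $|\omega+\omega'|\ge1.9$, we have $|\omega-\omega'|\le0.57f$. It follows that $\|(J-J')|s\rangle\|\le1.002(0.57+0.5)f+d\le1.7f$. For unit $\phi$ in the plane,

$$\|(J-J')\phi\|\le1.07\,(0.62+1.7)f\le3f .\tag{S8}$$

**Step 5: summing the errors.** Let $J_k$ and $\omega_k$ belong to block $k$. We compare the actual state with the following sequence of vectors, ignoring global phases:

$$\phi_1,\quad J_2\phi_1,\quad J_2\phi_2,\quad J_3\phi_2,\quad J_3\phi_3,\ \dots,\ J_{2r-1}\phi_{2r-1},\quad\phi_{2r-1},\quad\phi_{2r},\quad|m\rangle .$$

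All actual operations are unitary, so the errors of successive comparisons add.

- *First block.* Its output differs from $\phi_1$ by at most $\varepsilon+a\eta$.

- *Entry.* By Eq. (S2), $\omega_2J_2\phi_1=U_2\xi+c\,\omega_2\xi$. Its distance from $\phi_1$ is at most
$$2.2\varepsilon+2a(\eta/2+2.201\varepsilon)\le3.76\varepsilon+a\eta .$$

- *Inner blocks.* We have $(2r-2)\theta<\pi/2-\theta$ and $\cos\theta\ge1-2\theta/\pi$, so $(2r-2)\tan\theta\le\pi/2$. Equations (S7) and (S8) then contribute at most $11.79\varepsilon+0.4\eta^2+3V$ in total.

- *Exit.* By Eq. (S2), the distance from $J_{2r-1}\phi_{2r-1}$ to $\phi_{2r-1}$ is at most
$$1.2\varepsilon+2a(\eta/2+3.201\varepsilon)\le3.47\varepsilon+a\eta .$$

- *Last block and readout layer.* Since $|\langle0|W|\phi_{2r-1}\rangle|=a$, these add at most $2\varepsilon+a\eta$.

The output thus lies within $22.02\varepsilon+4a\eta+0.4\eta^2+3V$ of a multiple of $|m\rangle$. Its component orthogonal to $|m\rangle$ has norm $\sqrt{1-P_m}$, which proves Eq. (4). ∎

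## III. Donor gate errors

Let $\Lambda$ denote the sum over $j$ in Eq. (5). We may assume $\Lambda\le1/24$, which implies $A_j\ge72\kappa$.

**Exact pulse.** For $\Omega(t)=2\kappa\,\mathrm{sech}\,\kappa t$, substitution shows that the solution starting in $|{\downarrow}\rangle$ is [22]

$$c_\downarrow=\frac{\Delta_x+i\kappa\tanh\kappa t}{\Delta_x-i\kappa},\qquad c_\uparrow=\frac{-\kappa\,\mathrm{sech}\,\kappa t}{\Delta_x-i\kappa}.$$

On every line the electron returns to $|{\downarrow}\rangle$, with the phase factor

$$S(\Delta_x)=\frac{\Delta_x+i\kappa}{\Delta_x-i\kappa}=-e^{-2i\arctan(\Delta_x/\kappa)} .$$

Choose $\Delta=0$ in the inner blocks and $\Delta=-\kappa\tan(p/2)$ in the end blocks. Then $z_k=S(\Delta_0)$ has a phase error of at most $\eta=2|\delta|/\kappa\le1/2$. Also $|\Delta_0|\le5\kappa/4$.

**Other lines.** The pulse applies $C(z_k)D$, where

$$D-I=\sum_{x\ne0}\frac{2i\kappa\,|x\rangle\langle x|}{\Delta_x-i\kappa}=2i\kappa\int_0^\infty e^{-u(\Delta_0-i\kappa)}\Big[\bigotimes_j\mathrm{diag}(1,e^{-uA_j})-\Pi\Big]du .$$

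For $0\le q\le1$, the matrices $\mathrm{diag}(1,q)$ and $\mathrm{diag}(0,q)$ have Pauli norms $1$ and $q$. Replacing one tensor factor at a time bounds the Pauli norm of the bracket by $\sum_je^{-uA_j}$. Therefore

$$\|D-I\|_P\le\sum_j\frac{2\kappa}{A_j+\Delta_0}\le\sum_j\frac{3\kappa}{A_j}.$$

**Nuclear detunings.** The ideal NMR pulses rotate about $y$. In their frame, $Z_j$ stays in the span of $X_j$ and $Z_j$, with Pauli norm at most $\sqrt2$. The Dyson series and submultiplicativity then give $\varepsilon\le e^\Lambda-1$, so $23\varepsilon\le24\Lambda$. The inner blocks are identical, so $V=0$.

**Truncation.** In the interaction picture, removing the tails changes each ESR propagator by at most

$$\int_{|t|>\tau/2}\kappa\,\mathrm{sech}\,\kappa t\,dt\le4e^{-\kappa\tau/2}.$$

There are $2r$ pulses. Adding these errors to Eq. (4) proves Eq. (5). ∎

For the scaling quoted in the main text, $A_j\ge jA_1$ gives $\sum_j1/A_j\le(1+\ln n)/A_1$. A duration $\tau=O(n/\kappa)$ makes the truncation term small. We then square Eq. (5) and average over the detunings. The excluded event $|\delta|>\kappa/4$ has probability at most $16\langle\delta^2\rangle/\kappa^2$.

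## IV. Search with an unshared phase error

The argument adapts the hybrid method [24] and the damped comparison state that Regev and Schiff used for randomly failing oracles [25]. Tang and Wright [26] prove a related obstruction for amplitude amplification without inverses.

Defer all measurements and put $z=e^{i\beta}$. Call $t$ applies $I+(\zeta_tz-1)\Pi_m$, where $\zeta_t$ is the known phase and the projectors $\Pi_m$ are mutually orthogonal. Let $\psi^m(z)$ be the final state. It is a polynomial in $z$, so its uniform average over the circle is $\chi=\psi^m(0)$.

Let $\chi_t$ be the state before call $t$ when $z=0$. Let $\psi_t$ be the state before call $t$ when all calls are omitted, and let $\psi$ be the corresponding final state. Put

$$q_m=\sum_t\|\Pi_m\psi_t\|^2,\qquad\text{so that}\qquad\sum_mq_m\le T .$$

Call $t$ changes the squared distance between these two evolutions by $\|\Pi_m\psi_t\|^2-\|\Pi_m(\psi_t-\chi_t)\|^2$. The squared distance starts at zero and cannot become negative, so

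$$\sum_t\|\Pi_m(\psi_t-\chi_t)\|^2\le q_m .$$

Call $t$ also lowers their inner product by $\langle\psi_t|\Pi_m|\chi_t\rangle$. By the Cauchy–Schwarz inequality,

$$|1-\langle\psi|\chi\rangle|=\Big|q_m-\sum_t\langle\psi_t|\Pi_m|\psi_t-\chi_t\rangle\Big|\le2q_m .$$

The uniform average of $\|\psi^m(z)-\psi\|^2$ is $2\,\mathrm{Re}(1-\langle\psi|\chi\rangle)\le4q_m$. Its average over a density bounded by $h$ is therefore at most $8\pi hq_m$.

The state $\psi$ does not depend on $m$, so it succeeds with average probability $1/N$. Minkowski's inequality now gives

$$\sqrt{\bar P}\le N^{-1/2}+(8\pi hT/N)^{1/2},$$

which is Eq. (6). ∎

## V. Error budget for the three-qubit search

In this section we neglect off-resonant ESR lines, as Ref. [3] does.

**Phase errors.** Move to the frame of the ideal Hadamard layers. Gate $k$ is then $I+(z_k-1)R_k$, with $R_k=|s\rangle\langle s|$ for odd $k$ and $R_k=\Pi$ for even $k$. Write $(x,y)$ for $x|0\rangle+ay|s\rangle$. The two projectors send $(x,y)$ to $(0,x+y)$ and $(x+y/8,0)$, respectively.

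Table SI lists the ideal state after each gate. It also lists the linear form $L_k$ that gives the final value of $x$ for a vector inserted after gate $k$.

**Table SI.** Ideal states and sensitivities $g_k=L_kR_k(x_k,y_k)$.

| $k$ | $x_k$ | $y_k$ | $L_k(x,y)$ | $g_k$ |
|---|---|---|---|---|
| 1 | $1$ | $-\frac{8+4i}5$ | $\frac{1+3i}5x+\frac{1+i}4y$ | $\frac{1-7i}{20}$ |
| 2 | $\frac{-3+i}5$ | $-\frac{8+4i}5$ | $-\frac{1+3i}5x+\frac{2+i}{10}y$ | $\frac{11+23i}{50}$ |
| 3 | $\frac{-3+i}5$ | $\frac{14+2i}5$ | $-\frac{3+4i}5x-\frac{2+i}{10}y$ | $-\frac{19+17i}{50}$ |
| 4 | $0$ | $\frac{14+2i}5$ | $x$ | $\frac{7+i}{20}$ |

Small phase errors $\eta_k$ give a failure probability $\frac78|\sum_k\eta_kg_k|^2$. From the table,

$$\Big|\sum_kg_k\Big|=\frac3{10},\qquad\Big|\sum_k(-1)^kg_k\Big|=\frac32 .\tag{S9}$$

**Electron detuning.** In each pulse the electron on the driven line spends a time $\pi/\Omega$ in $|{\uparrow}\rangle$. Hence $\eta_k=-\pi\delta/\Omega$ for all $k$, which contributes $(63\pi^2/800)\,\delta^2/\Omega^2$.

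Each half of a pulse also produces a spin-flip amplitude of modulus

$$\frac{|\delta|}2\int_0^{\pi/\Omega}\sin\Omega t\,dt=\frac{|\delta|}{\Omega}.$$

The two halves cancel in the inner pulses. In an end pulse they leave $|1-e^{ip}||\delta|/\Omega=2|\delta|/(\sqrt5\,\Omega)$. The driven line has amplitude of modulus $a$ in both end pulses. Whatever phase accrues between them, the leaked probability is at most $\frac25\delta^2/\Omega^2$. We count all of it as failure.

**Nuclear detuning.** During the pulse on nucleus $j$, with Rabi frequency $\Omega_j=\pi/(2t_j)$, the operator $Z_j$ becomes $Z_j\cos\Omega_jt+X_j\sin\Omega_jt$. This integrates to $(Z_j+X_j)/\Omega_j$. To first order, the pulse is thus an instantaneous gate with free precession for a time $1/\Omega_j$ on each side.

The precession angle between successive Hadamard gates is then the $\alpha_j$ of Eq. (7). Precession before the first gate or after the last has no effect. Up to a global phase, the first-order error at gate $k$ is $-\frac i2\alpha_j(X_j-I)$ for odd $k$ and $-\frac i2\alpha_j(Z_j-I)$ for even $k$.

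Within the search plane, $X_j-I$ and $Z_j-I$ reduce to $-\frac87(I-R_k)$. They therefore act as a common phase error $\eta_k=-\frac47\alpha_j$. By Eq. (S9), this contributes $\frac9{350}\alpha_j^2$.

Vectors orthogonal to the plane are unchanged by all four gates. Let $u$ be the part of $X_j|0\rangle$ orthogonal to the plane. It obeys $\|u\|^2=\frac67$ and $\langle u|W|u\rangle=-\frac67a$. The total error outside the plane is $-\frac i2\alpha_j(S_1u+S_2Wu)$, where

$$S_1=x_1+x_3=\frac{2+i}5,\qquad S_2=a(y_2+y_4)=a\,\frac{6-2i}5 .$$

Its squared norm is

$$\frac{\alpha_j^2}{4}\cdot\frac67\Big(|S_1|^2+|S_2|^2-2a\,\mathrm{Re}\,S_1^*S_2\Big)=\frac3{14}\Big(\frac25-\frac1{10}\Big)\alpha_j^2=\frac9{140}\alpha_j^2 .$$

The two parts sum to $\frac9{100}\alpha_j^2$. Cross terms between independent detunings average to zero. This gives Eq. (7), with both sides understood as averages over the noise.

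**Comparison circuits.** Suppose that the oracle is instead a pulse on line $m$. Conjugation by $Z^m$ then reverses the sign of the odd-$k$ errors when $m_j=1$. The two parts become $\frac9{14}\alpha_j^2$ and $\frac3{28}\alpha_j^2$, with sum $\frac34\alpha_j^2$.

Suppose instead that we keep Eq. (1) but use Long's four equal phases $z=e^{i\varphi}$ [12]. Here $\cos\varphi=1-4\lambda^2$ and $\lambda=2\sin(\pi/10)$. Then $S_1=1+\lambda z$ and $S_2=ie^{i\varphi/2}(\lambda+z)$, and the part outside the plane alone is $0.42\,\alpha_j^2$. This is why we tune only the end pulses.

**Device values.** Reference [3] gives $\Omega/2\pi=171$ kHz and NMR Rabi frequencies of 11.22, 24.16 and 31.44 kHz. These give $t_j=22.28$, 10.35 and 7.95 μs, an ESR pulse length of 5.85 μs, and $t_b=46.43$ μs.

**Table SII.** Leading-order error budget.

| Source | $T_2^*$ (μs) | $\alpha_j/\nu_j$ (μs) | Error |
|---|---|---|---|
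| Electron phase | 31.7 | – | 0.134% |
| Electron spin flip | 31.7 | – | ≤ 0.069% |
| Nucleus 1 | 1260 | 52.5 | 0.031% |
| Nucleus 2 | 490 | 49.3 | 0.182% |
| Nucleus 3 | 600 | 48.6 | 0.118% |
| **Total** | | | **≤ 0.534%** |

The published SPAM fidelities are 99.46%, 99.42% and 99.57%. Including them gives a success probability of 97.9%. Also charging the full benchmarked error of all fifteen NMR pulses gives 97.3%, although this counts some dephasing twice.

## VI. Comparison with the state of the art

**Table SIII.** Search for one item among eight with two iterations. The last row is a prediction, and the others are reported measurements.

| Reference | Platform | Noise-free limit | Success probability |
|---|---|---|---|
| Gemsheim *et al.* [6] | Diamond NV | 94.53% | 77.3% (average) |
| Ivanov *et al.* [27] | Diamond NV | 94.53% | 93.55% (one marked state) |
| Thorvaldson *et al.* [3] | Si:P | 94.53% | 89.40% (average), 93.46% (one marked state) |
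| This work | Si:P, parameters of [3] | 100% | 99.5% before SPAM, 97.9% with SPAM (every marked state) |
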